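\documentclass[aps,twocolumn,prl,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact one-parameter scaling function for the Anderson localization transition of the Hatano-Nelson ring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The biorthogonal participation ratio has been conjectured to obey one-parameter scaling, $p_2\simeq L^Df(L/\xi)$, at non-reciprocal Anderson transitions, with a fitted exponent $\nu=2.77\pm0.06$ for the Hatano-Nelson ring. We prove the scaling law for this model at arbitrary disorder strength and find it in closed form. Near the transition, the participation ratio of each sample is asymptotically proportional to the positive part of one Gaussian variable. Its mean is $A\sigma\sqrt L\,[x\Phi(x)+\Phi'(x)]$, where $x=\pm\sqrt{L/\xi}$, $\Phi$ is the normal distribution function, and $A$ and $\sigma$ are explicit averages in the Hermitian chain. The fractal dimension is $D=1/2$ for every moment $q>1$. The exponent is $\nu=2$ whenever the critical line is crossed transversally, so the fitted value is not the asymptotic one. At the critical point, half of the samples are localized, and in the other half the state occupies of order $\sqrt L$ sites.
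\end{abstract}

\maketitle

\emph{Introduction.~}Disorder localizes all states of a Hermitian chain, in agreement with one-parameter scaling of the conductance~\cite{AALR}. Hatano and Nelson found that asymmetric hopping produces an Anderson localization transition (ALT) even in one dimension (1D)~\cite{HN96}. The transition is visible in the product of the left and right eigenvectors~\cite{HN98}, while either vector alone remains concentrated in a small region~\cite{Silvestrov,LiZhang}.

Scaling of the conductance at this ALT requires two parameters~\cite{KR}. Wang, He, Wang, and Ren~\cite{Wang} proposed that one parameter suffices for the participation ratio $p_2$ of the left-right product. To leading order in the size $L$, their hypothesis is
\begin{equation}
p_2\simeq L^Df(L/\xi),\qquad \xi\propto|W-W_c|^{-\nu},
\label{hyp}
\end{equation}
where $W$ is the disorder strength. They supported it with fits in several symmetry classes. For their main example, the Hatano-Nelson ring, sizes up to $L=1024$ gave $\nu=2.77\pm0.06$.

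Analytical work has located the transition at $g=\gamma$, where $g$ measures the asymmetry and $\gamma$ is the Lyapunov exponent of the Hermitian chain~\cite{HN96,BSB,GK}. There are rigorous descriptions of the eigenvalues at a fixed distance from this point, on the extended side~\cite{GK} and on the localized side~\cite{GS}. Closest to our subject, Hasan \emph{et al.}~\cite{Hasan} recently argued, and checked numerically, that the mean \emph{winding number} scales with $\nu=2$ because the finite-size Lyapunov exponent fluctuates by $L^{-1/2}$. This mechanism is familiar from random Ising and chiral chains~\cite{Fisher}. It decides whether a sample has a point gap, but not how many sites its eigenstates occupy. To our knowledge, Eq.~\eqref{hyp} has not been derived, and neither $D$ nor $f$ is known analytically.

Here we prove Eq.~\eqref{hyp} for the Hatano-Nelson ring. We determine $D$, $\nu$, $f$, the amplitude, and the limiting distribution of $p_2$ and of its higher-moment analogues $p_q$; see Table~\ref{tab}. No weak-disorder or Born approximation is made.

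\begin{table}[b]
\caption{Finite-size scaling at the 1D Hatano-Nelson ALT.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & quantity & $\nu$ & $D$ & basis\\ \hline
Ref.~\cite{Wang} & $p_2$ & $2.77\pm0.06$ & fitted & numerics\\
Ref.~\cite{Hasan} & winding & $2$ & -- & argument, numerics\\
here & $p_q$, $q>1$ & $2$ & $1/2$ & proof
\end{tabular}
\end{ruledtabular}\label{tab}
\end{table}

\emph{1D class AI.~}We write the hoppings of Ref.~\cite{Wang} as $t\pm\tilde t=e^{\pm g}$, so that $(t^2-\tilde t^2)^{1/2}$ is the energy unit. On a ring of $L$ sites,
\begin{equation}
H=\sum_{n}\big[V_nc_n^\dagger c_n+e^{g+i\theta/L}c_n^\dagger c_{n+1}+e^{-g-i\theta/L}c_{n+1}^\dagger c_n\big].
\label{H}
\end{equation}
Here $V_n=Wu_n$. The $u_n$ are independent, with a density $\mu$ that is positive and Lipschitz on $[-\frac12,\frac12]$ and zero elsewhere. The density of $V_n$ is denoted by $\mu_W$, and $\av{\cdot}$ is the disorder average. The class-AI model of Ref.~\cite{Wang} has uniform $\mu$ and flux $\theta=0$.

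Fix a real energy $E$, and let $\epsilon$ be any eigenvalue of $H$ whose real part is closest to $E$. Reference~\cite{Wang} studies $E=0$. With biorthogonal normalization, define for $q>1$
\begin{equation}
w_n=\psi^{\rm L}_\epsilon(n)^*\psi^{\rm R}_\epsilon(n),\qquad
p_q=\Big(\sum_n|w_n|^q\Big)^{-1/(q-1)}.
\end{equation}
The spectrum is almost surely simple, because its discriminant is a nonzero polynomial in the $V_n$. Since $\sum_nw_n=1$, H\"older's inequality gives $p_q\le L$.

Let $H_0$ be the Hermitian ring with the same potential and $g=\theta=0$. Its levels are $E_j$, with real normalized eigenvectors $\chi_j$. Set
\[
P(z)=\det(z-H_0),\quad U=\ln|P|,\quad G(z)=(z-H_0)^{-1}.
\]
Only the two permutations that wind around the ring depend on $g$ and $\theta$. This gives the known relation~\cite{BSB,GK}
\begin{equation}
\det(z-H)=P(z)-\zeta,\qquad \zeta=2\cosh(gL+i\theta)-2.
\label{det}
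\end{equation}
The weight $w_n$ is the residue of $[(z-H)^{-1}]_{nn}$ at $\epsilon$. Deleting site $n$ leaves an open chain, whose determinant is independent of $g$ and $\theta$ and therefore equals $PG_{nn}$. Cramer's rule and $P'/P=\tr G$ now give, for $g>0$,
\begin{equation}
w_n=\frac{G_{nn}(\epsilon)}{\tr G(\epsilon)}.
\label{w}
\end{equation}
The state is thus described by a \emph{Hermitian} Green's function. The difficulty is that $\epsilon$ depends on the disorder and approaches the spectrum of $H_0$ at the ALT.

\emph{One-parameter scaling function.~}Choose any $W_c>0$ with $|E|<2+W_c/2$, and put $g_c=\gamma(E,W_c)>0$. All constants are defined on the infinite Hermitian chain at $(E,W_c)$. For $n\ge1$, let $y_{\pm n}=1/(E-V_{\pm n}-y_{\pm(n+1)})$ be its two families of continued fractions, and set
\begin{gather}
\Sigma=y_1+y_{-1},\qquad N=1+\sum_{\pm}\sum_{k\ge1}(y_{\pm1}\cdots y_{\pm k})^2,\nonumber\\
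m=\Big\langle\int\frac{\mu_{W_c}(v)\,dv}{E-\Sigma-v+i0}\Big\rangle,\qquad \rho=-\frac{\im m}{\pi},\nonumber\\
I_q=\rho^{-1}\av{\mu_{W_c}(E-\Sigma)\,N^{1-q}}.
\label{const}
\end{gather}
Physically, $m$ is the mean Green's function, $\rho$ is the density of states, and $I_q$ is the mean of $\sum_n|\chi(n)|^{2q}$ over Hermitian eigenstates at $E$. Finally, let
\begin{equation}
A_q=\Big[\frac{\pi}{B_qI_q}\Big(\frac{|m|}{\pi\rho}\Big)^{q}\Big]^{\frac1{q-1}},\quad
B_q=\int_{-\infty}^\infty\frac{d\tau}{(1+\tau^2)^{q/2}}.
\label{A}
\end{equation}
Section~S1 shows that $0<A_q<\infty$. For $E=0$ and even $\mu$, symmetry gives $|m|=\pi\rho$, and hence $A_2=1/I_2$.

The scaling variable of an individual sample is
\begin{equation}
X=gL-\ln|\det(E-H_0)|,\qquad X_+=\max(X,0).
\end{equation}

\begin{theorem}\label{t1}
Let $(g,W)\to(g_c,W_c)$ at any rate as $L\to\infty$, with $\theta$ arbitrary. Fix $q>1$ and $b\in(0,1)$. There is a deterministic sequence $\delta_L\to0$ such that, for large $L$ and with probability at least $1-L^{-1+b}$,
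\begin{equation}
|p_q-A_qX_+|\le\delta_LX_++L^b.
\label{law}
\end{equation}
On the same event:

(i) If $X>L^b$, then $|\im\epsilon|=[1+o(1)]X/(\pi\rho L)$.

(ii) If $X<-L^b$, then $w_n=\chi_j(n)^2+O(L^{-10})$ for some $j$ and all $n$, and $\frac12\le p_q\le3\ln^2L$.
\end{theorem}

\begin{theorem}\label{t2}
Let $\sigma^2=\lim L^{-1}\mathrm{Var}\,U(E)$, which is positive and is given by Eq.~\eqref{sigma}. Suppose in addition that
\begin{equation}
\sqrt L\,[g-\gamma(E,W)]/\sigma\to x\in\mathbb R.
\end{equation}
Then $p_q/(A_q\sigma\sqrt L)$ converges in distribution to $(x-Z)_+$, where $Z$ is standard normal. Moreover,
\begin{equation}
\frac{\av{p_q}}{A_q\sigma\sqrt L}\to F(x)=x\Phi(x)+\frac{e^{-x^2/2}}{\sqrt{2\pi}},
\label{F}
\end{equation}
where $\Phi(x)=\mathrm{Prob}(Z<x)$.
\end{theorem}

Equation~\eqref{F} is the hypothesis~\eqref{hyp} for the mean, with
\begin{equation}
D=\frac12,\quad \xi=\frac{\sigma^2}{(g-\gamma)^2},\quad
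f=A_q\sigma F\big(\pm\sqrt{L/\xi}\big).
\label{result}
\end{equation}
The sign is that of $g-\gamma$. The function $F$ is independent of $q$, $E$, $W_c$, and $\mu$.

Tuning $g$ at fixed $W$ always gives $\nu=2$. Tuning $W$ gives $\nu=2$ whenever $\partial_W\gamma(E,W_c)\ne0$. By Lemma~\ref{l3} below, $\gamma(0,W)$ is continuously differentiable for $W>0$, so its critical values have measure zero by Sard's theorem. In the setting of Ref.~\cite{Wang}, therefore, $\nu=2$ for almost every $\tilde t/t=\tanh g$. A larger exponent is then excluded. On the extended side at $|W-W_c|\propto L^{-1/\nu}$, Theorem~\ref{t1} and Lemma~\ref{l3} give $p_2/\sqrt L\propto L^{1/2-1/\nu}$, which diverges for $\nu>2$.

Since $F'=\Phi>0$, the value $Y=F(x)$ determines $x$. The flow of $Y$ is thus a closed one-parameter equation,
\begin{equation}
\beta(Y)=\frac{d\ln Y}{d\ln L}=\frac{x\Phi(x)}{2F(x)},\qquad x=F^{-1}(Y).
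\end{equation}
It has an unstable fixed point at $Y=(2\pi)^{-1/2}$, where $d\beta/d\ln Y=1/2$.

\emph{Complex gap and proof of the scaling law.~}The idea is that an eigenvalue at height $\eta$ mixes about $\rho L\eta$ Hermitian localized states, and that Eq.~\eqref{det} fixes this number to be of order $X$. Three lemmas about $H_0$, proved in the Supplementary, make this precise.

Throughout, $W\to W_c$ and $0<\alpha<1/10$. We set
\[
\eta_0=L^{-1+\alpha},\qquad R=L^{-1+3\alpha},\qquad \ell=\lceil\ln^2L\rceil.
\]
Constants $C,c>0$ and all error bounds are deterministic.

\begin{lemma}\label{l1}
Let $r_L\to0$. With probability $1-O(L^{-2})$, uniformly for $|z-E|\le r_L$ and $\eta=\im z\ge\eta_0$,
\begin{equation}
\begin{gathered}
\tr G(z)=L[m+o(1)],\\
\sum_n|G_{nn}(z)|^q=L\eta^{1-q}[B_q\rho I_q+o(1)].
\end{gathered}\label{local}
\end{equation}
On the same event, for every $\eta\ge\eta_0$, at most $CL\eta$ levels lie within $\eta$ of $E$.
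\end{lemma}

\begin{lemma}\label{l2}
Fix $M\ge1$. With probability $1-O(L^{-1+9\alpha})$, the following hold for all $z\notin\{E_j\}$ with $|z-E|\le MR$.

(a) $0\le U(E+i\eta_0)-U(E)\le CL^\alpha\ln L$.

(b) $\max_n|G_{nn}(z)|\ge L^{-5\alpha}|\tr G(z)|$.

(c) If $U(z)-U(E)\le-L^{5\alpha}$, then $G_{nn}/\tr G=\chi_j(n)^2+O(L^{-10})$ for some $j$, and $|\chi_j|\le L^{-6}$ outside a set of $2\ell+1$ sites.
\end{lemma}

\begin{lemma}\label{l3}
We have $\av{U(E)}=L\gamma(E,W)+O(\ln L)$ and $L^{-1}\mathrm{Var}\,U(E)\to\sigma^2\in(0,\infty)$. The variable $[U(E)-\av{U(E)}]/(\sigma\sqrt L)$ is asymptotically standard normal. The function $\gamma(E,W)$ is continuously differentiable in $W>0$ wherever $|E|<2+W/2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t1}]
Choose $\alpha$ with $9\alpha<b$ and $5\alpha q/(q-1)<b$. Put $r_L^2=|g-\gamma(E,W)|+1/\ln L$, which tends to zero. By Lemma~\ref{l3} and Chebyshev's inequality, $X\le Lr_L^2$ except with probability $O(L^{-1}\ln^2L)$. We work on this event and on those of Lemmas~\ref{l1} and~\ref{l2}.

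Integrating $P'/P=\tr G$ in the convex region of Lemma~\ref{l1} gives
\begin{equation}
\ln P(z)-\ln P(z')=L[m+o(1)](z-z').
\label{lin}
\end{equation}
Take $z'=E+i\eta_0$ and $z=E+\omega+i\eta$. Lemma~\ref{l2}(a) and $\ln|\zeta|=gL+o(1)$ yield
\begin{equation}
\begin{split}
U(z)-\ln|\zeta|={}&[1+o(1)]\pi\rho L\eta-X\\
&+O(L|\omega|+L^\alpha\ln L).
\end{split}\label{gap}
\end{equation}
The left side vanishes at every eigenvalue of $H$. Also, $U=\sum_j\ln|z-E_j|$ is even in $\eta$ and strictly increasing in $|\eta|$ on the whole plane.

\emph{Case $X>L^{2\alpha}$.} For $|\omega|\le\eta_0$, expression~\eqref{gap} is negative at $\eta=\eta_0$ and positive at $\eta=r_L/2$. By monotonicity, every eigenvalue in the strip $|\omega|\le\eta_0$ has
\begin{equation}
|\eta|=[1+o(1)]\frac{X}{\pi\rho L}\gg\eta_0.
\label{eta}
\end{equation}
To see that the strip contains one, take $z_*=E+i\eta_*$ with $\eta_*>0$ and $|P(z_*)|=|\zeta|$. Choose the branch with $|\ln\zeta-\ln P(z_*)|\le\pi$. On the circle $|z-z_*|=\eta_0$, Eq.~\eqref{lin} gives $\ln P(z)-\ln\zeta=Lm(z-z_*)+o(L\eta_0)$. Rouch\'e's theorem supplies a root inside.

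Hence $\epsilon$ lies in the strip and obeys Eq.~\eqref{eta}, which proves (i). Because Eq.~\eqref{local} is uniform in $z$, it applies at the random point $\epsilon$ or its conjugate. Equation~\eqref{w} becomes
\[
\sum_n|w_n|^q=[1+o(1)]\,B_q\rho I_q|m|^{-q}(L|\eta|)^{1-q}.
\]
Together with Eq.~\eqref{eta}, this is $p_q=[1+o(1)]A_qX$.

\emph{Case $X\le L^{2\alpha}$.} We first show that $H$ has an eigenvalue in the disk $|z-E|\le R$. Let $z_\pm=E\pm i\eta_1$ with $\eta_1=L^{-1+5\alpha/2}$. Equation~\eqref{gap} gives $\zeta/P(z_\pm)=o(1)$. Thus $P'/(P-\zeta)$ equals $L[m+o(1)]$ at $z_+$ and $L[m^*+o(1)]$ at $z_-$.

Suppose the disk contains no eigenvalue. By Eq.~\eqref{lin} and monotonicity, both $U$ and $\ln|\zeta|$ are at most $U(z_+)+O(LR)$ there. For large $C$, the function
\[
U(z_+)+CLR-\ln|P(z)-\zeta|
\]
is then positive and harmonic in the disk, and it is $O(LR)$ at $z_+$. By Harnack's inequality it is $O(LR)$ for $|z-E|\le3R/4$, so its second derivatives are $O(L/R)$ for $|z-E|\le R/2$. Therefore $P'/(P-\zeta)$ changes by only $O(L\eta_1/R)=o(L)$ between $z_-$ and $z_+$. This contradicts $|m-m^*|=2\pi\rho>0$.

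It follows that $|\re\epsilon-E|\le R$. For $|\omega|\le R$, expression~\eqref{gap} is positive when $\eta$ is a large fixed multiple of $R$. Hence $|\epsilon-E|\le MR$, with $M$ depending only on $m$. Lemma~\ref{l2}(b) gives $\max_n|w_n|\ge L^{-5\alpha}$, so $p_q\le L^{5\alpha q/(q-1)}$. Both $p_q$ and $A_qX_+$ lie in $[0,L^b]$, which proves Eq.~\eqref{law}.

Finally, $U(\epsilon)-U(E)=X+o(1)$. If $X<-L^b$, Lemma~\ref{l2}(c) therefore applies and gives the stated form of $w_n$. The bound $p_q\ge\frac12$ follows from $\sum_n|w_n|=1+o(1)$. The upper bound follows from H\"older's inequality on the $2\ell+1$ sites.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
By Lemma~\ref{l3}, $X/(\sigma\sqrt L)$ converges in distribution to $x-Z$ and has bounded second moment. Hence $\av{X_+}/(\sigma\sqrt L)\to\av{(x-Z)_+}=F(x)$. Equation~\eqref{law} with $b=1/4$ gives the limit in distribution. The exceptional event contributes at most $L^{1/4}$ to $\av{p_q}$, since $p_q\le L$. It contributes $O(L^{1/8})$ to $\av{X_+}$, by the Cauchy-Schwarz inequality. Averaging Eq.~\eqref{law} on its complement gives Eq.~\eqref{F}.
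\end{proof}

\emph{Broken time reversal and random asymmetry.~}Equations~\eqref{det} and~\eqref{w} depend on the hopping phases only through their sum $\theta$. Both theorems therefore hold for arbitrary phases, including those that break time-reversal symmetry.

One may also replace $g$ on bond $n$ by $g+\delta g_n$. Let the $\delta g_n$ be independent and identically distributed, with zero mean and finite variance, and independent of the potential. Then $gL$ becomes $gL+\sum_n\delta g_n$ in $\zeta$ and $X$. The lemmas concern only $H_0$, and Chebyshev's inequality controls the new sum. The same proofs thus give Eq.~\eqref{F} with $\sigma^2$ replaced by $\sigma^2+\av{\delta g_n^2}$.

\emph{Discussion.~}The critical states differ from those of a conventional ALT in two ways. First, the dimension $1/2$ is common to all $q>1$, so these moments show no multifractality. Second, the critical ensemble is a mixture. By Theorems~\ref{t1} and~\ref{t2}, $\ln p_q/\ln L$ converges in distribution to $1/2$ with probability $\Phi(x)$ and to $0$ otherwise. The choice of average therefore matters in a scaling analysis.

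The length $\xi\propto(g-\gamma)^{-2}$ is the size at which the drift of $X$ overtakes its fluctuations. It saturates the bound $\nu\ge2$ for 1D disordered systems~\cite{CCFS}. It differs from the decay length $|g-\gamma|^{-1}$ of the typical transmission, so transport~\cite{KR} and participation ratios need not give the same exponent.

The following estimate, which is not part of the proofs, suggests why a fit can miss $\nu=2$. At weak disorder $\sigma^2\approx\gamma$, so $g\approx0.1$ and $L=1024$ give $\av{X_+}\approx4$ at criticality. The leading term of $\av{p_2}$ is then only a few times the participation ratio of one localized state, and large corrections are to be expected.

Our theorems concern the leading term for the single-band ring with a real potential. They do not determine the correction-to-scaling exponent. They also do not cover the two-dimensional, two-band, or reciprocal models of Ref.~\cite{Wang}, for which Eq.~\eqref{hyp} remains a hypothesis.

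\emph{Experimental relevance.~}Since $w_n=\partial\epsilon/\partial V_n$, the weights can be measured from the shift of a complex resonance when one site is detuned, for example in a non-reciprocal circuit~\cite{Helbig}. For $E=0$ and even $\mu$, Theorem~\ref{t1} predicts $p_2\simeq\pi\rho L|\im\epsilon|/I_2$ in delocalized samples near the ALT. Both $\rho$ and $I_2$ can be measured with the asymmetry switched off, so this test has no fitting parameter.

\emph{Summary.~}We have proved one-parameter scaling of the biorthogonal participation ratio at the Hatano-Nelson transition. It follows from the single-sample law $p_q\simeq A_qX_+$, which gives $D=1/2$, $\nu=2$ at transversal crossings, and the universal function $F(x)=x\Phi(x)+\Phi'(x)$.

\section*{Supplementary}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

We use the following published results.

(K1) Let $T_n(z)$ be the product of the transfer matrices $\left(\begin{smallmatrix}z-V_k&-1\\1&0\end{smallmatrix}\right)$, $k=n,\dots,1$. For a bounded, nonconstant, independent and identically distributed potential and real $E$, one has $\gamma>0$. There are $s\in(0,1)$ and $c>0$ with $\av{\|T_n(E)v\|^{-s}}\le e^{-cn}$ for all large $n$ and all real unit vectors $v$ (Ref.~\cite{CKM}, Lemma~5.1).

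(K2) The mean number of levels in an interval $J$ is at most $\|\mu_W\|_\infty L|J|$~\cite{Wegner}. For $\im z>0$, the mean of any $2\times2$ principal minor of $\im G(z)$ is at most $\pi^2\|\mu_W\|_\infty^2$. The probability of two or more levels in $J$ is at most $C(L|J|)^2$~\cite{Minami}.

(K3) The Thouless formula $\gamma(z,W)=\int\ln|z-\lambda|\,d\mathcal N(\lambda)$ holds for all $z$, where $\mathcal N$ is the integrated density of states~\cite{CS}.

(K4) Stationary ergodic martingale differences with finite variance satisfy the central limit theorem~\cite{Billingsley}.

\subsection*{S1. Averages in the Hermitian chain}

\emph{Decay.} By (K1), there is $n_0$ with $\av{\|T_{n_0}v\|^{-s}}\le1/4$ at $(E,W_c)$ for real unit $v$. For complex unit $v$ the bound is $\sqrt2/4$, because the real or imaginary part has norm at least $1/\sqrt2$. By uniform continuity, the bound $1/2$ holds in a neighborhood $\mathcal U$ given by $|z-E|\le r$ and $|W-W_c|\le r$, for some small $r<1$. Iteration gives $\av{\|T_nv\|^{-s}}\le Ce^{-\kappa n}$ on $\mathcal U$, with $\kappa>0$.

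Let $Q_n$ be the characteristic polynomial of the open segment $[1,n]$. Then $(Q_n,Q_{n-1})^T=T_n(1,0)^T$. For a unit vector $(v_1,v_2)$, the average of $|(z-V)v_1-v_2|^{-s}$ over $V$ is bounded. Indeed, the modulus exceeds $1/2$ when $|v_1|$ is small, and otherwise we use the bounded density. Averaging first over $V_n$ thus gives $\av{|Q_n|^{-s}}\le Ce^{-\kappa n}$.

Let $G^S$ be the Green's function of an open segment $S$ with an end site $n'$. By Cramer's rule, $G^S_{nn'}=G^S_{nn}/Q$, where $Q$ is the determinant of the sites from $n'$ up to, but excluding, $n$. Now $Q$ is independent of $V_n$, and the average of $|G^S_{nn}|^s$ over $V_n$ is bounded. Hence
\begin{equation}
\av{|G^S_{nn'}|^s}\le Ce^{-\kappa|n-n'|}\quad\text{on }\mathcal U.
\label{fm}
\end{equation}

\emph{Continued fractions.} The fraction $y^{(\ell)}=G^{[1,\ell]}_{11}$ obeys $y^{(\ell+1)}-y^{(\ell)}=1/(Q_\ell Q_{\ell+1})$. The moment of order $s/2$ of this difference decays exponentially, so $y^{(\ell)}$ converges in probability, uniformly on $\mathcal U$. For fixed $\ell$ it is almost surely continuous at $(E,W_c)$. Thus $y^{(\ell)}\to y_1$ in probability in the \emph{joint limit} $(\ell,z,W)\to(\infty,E,W_c)$.

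Uniformly on $\mathcal U$, in $\ell\ge2$, and in $v\in\mathbb C$,
\begin{equation}
\begin{gathered}
\mathrm{Prob}(|y^{(\ell)}|>1/\delta)\le C\delta,\\
\mathrm{Prob}(|y^{(\ell)}-v|<\delta)\le C\delta^{1/4}.
\end{gathered}\label{reg}
\end{equation}
To check this, write $1/y^{(\ell)}=z-V_1-y'$ and take $\delta$ small. The first event confines $V_1$ to an interval of length $2\delta$. If $|v|\ge\delta^{1/4}$, the second event implies $|1/y^{(\ell)}-1/v|\le2\delta^{1/2}$, which again confines $V_1$. If $|v|<\delta^{1/4}$, it implies $|y'|\ge\delta^{-1/4}/4$, and the first bound applies to $y'$. Both bounds pass to $y_1$. In particular, $\Sigma$ has no atoms.

The support of $y_1$ in the projective line is mapped into itself by $y\mapsto1/(E-v-y)$ for every $|v|\le W_c/2$. Since $|E|<2+W_c/2$, we can choose $E-v=2\cos\vartheta$ with $\vartheta/\pi$ irrational. This map is conjugate to an irrational rotation. Hence $y_1$, and therefore $\Sigma$, has full support.

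\emph{Moments.} On the segment $[-\ell,\ell]$, write the central element as $G^{(\ell)}_{00}=1/(\lambda-V_0)$. Here $\lambda$ is $z$ minus two independent fractions of depth $\ell$. For $\eta=\im z>0$, the identity $-\im G^S_{11}=\eta\sum_k|G^S_{1k}|^2$ gives $\im\lambda=\eta N^{(\ell)}$, with
\[
N^{(\ell)}=1+\sum_{k=1}^\ell\Big(|G^{[1,\ell]}_{1k}|^2+|G^{[-\ell,-1]}_{-1,-k}|^2\Big).
\]
For fixed $k$, the element $G^{[1,\ell]}_{1k}=\prod_{i\le k}G^{[i,\ell]}_{ii}$ tends to $y_1\cdots y_k$. By Eq.~\eqref{fm}, the moment of order $s/2$ of the tail $k>K$ is at most $Ce^{-\kappa K}$. So $N<\infty$ almost surely, and $(\lambda,N^{(\ell)})\to(E-\Sigma,N)$ in probability in the joint limit.

The average of $\eta^{q-1}|G^{(\ell)}_{00}|^q$ over $V_0$ is exactly
\[
(N^{(\ell)})^{1-q}\int\frac{\mu_W(\re\lambda+\eta N^{(\ell)}\tau)}{(1+\tau^2)^{q/2}}\,d\tau .
\]
This is at most $B_q\|\mu_W\|_\infty$. Since $E-\Sigma\ne\pm W_c/2$ almost surely, bounded convergence applies.

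The average of $G^{(\ell)}_{00}$ over $V_0$ is $\int\mu_W(v)(\lambda-v)^{-1}dv$. This function of $(\lambda,W)$ is continuous up to the real axis, apart from logarithmic singularities at $\lambda=\pm W/2$. Equation~\eqref{reg} makes it uniformly integrable. In the joint limit we therefore have
\begin{equation}
\av{G^{(\ell)}_{00}}\to m,\qquad \eta^{q-1}\av{|G^{(\ell)}_{00}|^q}\to B_q\rho I_q,
\label{means}
\end{equation}
and both averages are bounded on $\mathcal U$ for $\eta>0$. The second limit is a form of the standard relation between Green's-function moments and inverse participation ratios~\cite{Wegner80}. Full support of $\Sigma$ gives $\rho=\av{\mu_{W_c}(E-\Sigma)}>0$, and $1\le N<\infty$ gives $0<I_q\le1$.

\subsection*{S2. Proof of Lemma~\ref{l1}}

Let $S_n=[n-\ell,n+\ell]$ with $\ell=\lceil\ln^2L\rceil$. Except with probability smaller than any power of $1/L$,
\[
|G^{S_n}_{n,n\pm\ell}(z)|\le L^{-30}
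\]
for all $n$ and all $z$ with $|z-E|\le r$ and $\eta\ge L^{-10}$. This follows from Eq.~\eqref{fm} and Markov's inequality on a grid of spacing $L^{-51}$, because the derivative in $z$ is at most $L^{20}$. The resolvent identity and $\|G\|\le1/\eta$ then give
\begin{equation}
|G_{nn}-G^{S_n}_{nn}|\le\frac{2L^{-30}}\eta,\qquad
|G_{nn'}|\le\frac{2L^{-30}}\eta
\label{cut}
\end{equation}
for all $n'\notin S_n$.

Let $\eta\ge\eta_0$, and let $f_n$ be either $G^{S_n}_{nn}$ or $\eta^{q-1}|G^{S_n}_{nn}|^q$. In both cases $|f_n|\le1/\eta$. The moment bounds of Sec.~S1, for exponents $2$ and $q$, give $\av{|f_n|^2}\le C/\eta$.

Color the ring with at most $4\ell+1$ colors, so that sites of equal color have disjoint segments $S_n$. Each color class has at most $L/(2\ell+1)$ sites, and its $f_n$ are independent. Bernstein's inequality in each class gives, for $0<\delta<1$,
\[
\mathrm{Prob}\Big(\Big|\frac1L\sum_nf_n-\av{f_0}\Big|>\delta\Big)\le C\ell\,e^{-c\delta^2L\eta/\ell}.
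\]
For $\delta=L^{-\alpha/4}$ this is smaller than any power of $1/L$. The derivatives of $f_n$ are polynomially bounded, so another grid makes the estimate uniform in $z$. By Eq.~\eqref{cut}, replacing $G^{S_n}$ by $G$ changes $f_n$ by $O(L^{-29})$. Equation~\eqref{means} now proves Eq.~\eqref{local}.

The same estimate gives $|\tr G(E+i\eta)|\le CL$ for $\eta_0\le\eta\le r$. The number of levels within $\eta$ of $E$ is at most $2\eta|\im\tr G(E+i\eta)|\le CL\eta$. For $\eta>r$ this bound is trivial.\qed

\subsection*{S3. Proof of Lemma~\ref{l2}}

We work on the event of Sec.~S2. Summing the level count over dyadic shells gives, for $\eta\ge\eta_0$,
\begin{equation}
\sum{}'\frac1{|E_k-E|}\le CL\ln L,\qquad
\sum{}'\frac1{(E_k-E)^2}\le\frac{CL}\eta,
\label{shell}
\end{equation}
where the sums run over $|E_k-E|>\eta$. By (K2), except with probability $O(1/L)$, no level is within $L^{-2}$ of $E$ and all level spacings exceed $L^{-3}$. For the second claim, cover the spectrum by $O(L^3)$ overlapping intervals of length $2L^{-3}$.

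(a) The difference is $\frac12\sum_k\ln[1+\eta_0^2/(E_k-E)^2]$. There are $O(L^\alpha)$ levels within $\eta_0$ of $E$, and each contributes $O(\ln L)$. The others contribute $O(L^\alpha)$ in total, by Eq.~\eqref{shell}.

(b) Put $R'=L^{-1+4\alpha}$ and $J=[E-R',E+R']$. For $E_j\in J$ and $\eta=L^{-10}$, the spacing bound gives
\[
i\eta G_{nn'}(E_j+i\eta)=\chi_j(n)\chi_j(n')+O(L^{-7}).
\]
Let $n_j$ maximize $|\chi_j|$, so that $|\chi_j(n_j)|\ge L^{-1/2}$. Equation~\eqref{cut} and normalization then imply
\begin{equation}
|\chi_j|\le L^{-6}\ \text{outside }S_{n_j},\qquad \chi_j(n_j)^2\ge\frac1{3\ell}.
\label{peak}
\end{equation}

Next we show that these centers are well separated. We have $-\im G(E+iR')=\sum_ka_k\chi_k\chi_k^T$, with all $a_k>0$ and $a_k\ge1/(2R')$ for $E_k\in J$. By the Cauchy-Binet formula, its principal minor on sites $n,n'$ is
\[
\sum_{j<k}a_ja_k[\chi_j(n)\chi_k(n')-\chi_j(n')\chi_k(n)]^2 .
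\]
Suppose two levels in $J$ have centers at distance at most $\ell$. Both eigenvectors are then concentrated on one segment of $3\ell+1$ sites. Their squared bracket, summed over pairs in this segment, is their Gram determinant there, which exceeds $1/2$. The sum of the minors over all pairs at distance at most $3\ell$ then exceeds $1/(8R'^2)$. By (K2), the mean of this sum is at most $C\ell L$. The supposed event thus has probability at most $C\ell LR'^2=O(L^{-1+9\alpha})$, and we discard it.

Some level lies within $R$ of $E$. Otherwise Eq.~\eqref{shell} would give $|\im\tr G(E+i\eta_0)|\le CL\eta_0/R=o(L)$, contrary to Eq.~\eqref{local}. The level $E_j$ nearest to $z$ therefore has $d=|z-E_j|\le(M+1)R$ and lies in $J$.

In the spectral sum for $G_{n_jn_j}$, separate the level $j$, the other levels in $J$, and the levels outside $J$. Using Eq.~\eqref{peak} and $\ell R/R'\to0$,
\[
|G_{n_jn_j}(z)|\ge\frac1{3\ell d}-\frac{L^{-11}}d-\frac2{R'}\ge\frac1{4\ell d}.
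\]
The level count and Eq.~\eqref{shell} give
\[
|\tr G(z)|\le\frac{CL^{4\alpha}}d+CL\ln L\le\frac{2CL^{4\alpha}}d.
\]
The ratio of these two bounds exceeds $L^{-5\alpha}$ for large $L$.

(c) Write $U(z)-U(E)=\sum_k\ln(|z-E_k|/|E-E_k|)$. The term $k=j$ is at least $\ln d$. Each of the other $O(L^{4\alpha})$ levels in $J$ contributes at least $-C\ln L$, because $|z-E_k|\ge L^{-3}/2$. The levels outside $J$ contribute at least $-CLR\ln L$, by Eq.~\eqref{shell}. Hence $\ln d\le-L^{5\alpha}/2$. The claim follows from Eq.~\eqref{peak} and
\[
(z-E_j)G_{nn}=\chi_j(n)^2+O(dL^3),
\]
whose sum over $n$ is $(z-E_j)\tr G=1+O(dL^4)$.\qed

\subsection*{S4. Proof of Lemma~\ref{l3}}

The central limit theorem for a fixed law of transfer matrices is classical~\cite{LePage}. We need it for the ring determinant with $W$ depending on $L$, so we give a direct proof.

\emph{Mean.} Cutting a bond changes any level count by at most two. Compare the ring with an infinite chain cut into pieces of length $L$. The mean number of levels below $\lambda$ is then $L\mathcal N(\lambda)+O(1)$, uniformly in $\lambda$. Integration by parts and (K3) give $\av{U(E+i/L)}=L\gamma(E+i/L,W)+O(\ln L)$. By (K2), both densities of states per site are bounded. Replacing $E+i/L$ by $E$ therefore changes each side by $O(1)$.

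\emph{Fluctuations.} As a function of $V_n$, $P(E)$ is proportional to $\lambda_n-V_n$. Here $E-\lambda_n$ is the sum of the four corner elements of the Green's function of the ring with site $n$ deleted. Define
\[
h_W(u,\lambda)=\ln|Wu-\lambda|-\int\mu(u')\ln|Wu'-\lambda|\,du'.
\]
Its fourth moment in $u$ is bounded, uniformly in $\lambda$ and in $W$ near $W_c$. For $|\lambda|\le W$ this follows from the bounded density, and for $|\lambda|>W$ the function itself is bounded.

Embed $u_1,\dots,u_L$ in a two-sided independent sequence, and let $\av{\cdot}_n$ denote conditioning on all $u_k$ with $k\le n$. Then
\[
U(E)-\av{U(E)}=\sum_{n=1}^L\Delta_n,\qquad \Delta_n=\av{h_W(u_n,\lambda_n)}_n .
\]
Define also $\Delta_n^\infty=\av{h_{W_c}(u_n,E-\Sigma_n)}_n$, where $\Sigma_n$ is $\Sigma$ translated to site $n$. These are stationary ergodic martingale differences.

Two of the four corner elements are continued fractions of depth $L-1$. The other two vanish in probability, by Eq.~\eqref{fm}. Section~S1 thus gives $\lambda_n-(E-\Sigma_n)\to0$ in probability, uniformly for $\sqrt L\le n\le L-\sqrt L$. The fourth-moment bound upgrades this to $\av{(\Delta_n-\Delta_n^\infty)^2}\to0$ for these $n$. For the other $O(\sqrt L)$ sites this average is bounded. Martingale differences are orthogonal, so
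\[
\Big\langle\Big[\sum_{n=1}^L(\Delta_n-\Delta_n^\infty)\Big]^2\Big\rangle=o(L).
\]
Now (K4) proves the limit law. The limiting variance is $\av{(\Delta_0^\infty)^2}$, that is,
\begin{equation}
\begin{gathered}
\sigma^2=\big\langle\mathrm{Var}_{V_0}\,\Psi(V_0+y_{-1}-E)\big\rangle,\\
\Psi(v)=\av{\ln|v+y_1|}.
\end{gathered}\label{sigma}
\end{equation}
By Eq.~\eqref{reg}, $\Psi$ is finite and continuous, and it diverges as $|v|\to\infty$. If $\sigma$ vanished, $\Psi$ would be constant on the interval of length $W_c$ centered at $y_{-1}-E$, for almost every $y_{-1}$. Since $y_{-1}$ has full support, $\Psi$ would be constant on $\mathbb R$, a contradiction.

\emph{Differentiability.} For $\im z>0$ we have $\partial_WU=-\re\sum_nu_nG_{nn}$. Hence $\partial_W\gamma(z,W)=-\re\av{u_0G_{00}(z)}$ on the infinite chain. Repeat the proof of the first limit in Eq.~\eqref{means} with $u\mu(u)$ in place of $\mu(u)$ at site $0$. It shows that this derivative has a finite joint limit as $(z,W)\to(E,W_c)$, for every admissible $W_c$. So $\partial_W\gamma(E+i\eta,W)$ converges, locally uniformly in $W$, to a continuous function as $\eta\to0$. By (K3), $\gamma(E+i\eta,W)\to\gamma(E,W)$. Hence $\gamma(E,W)$ is continuously differentiable in $W$.\qed

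\end{document}
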